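# A short proof of existence and Sinkhorn convergence for $q_x$-Bass martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marini recently proved that, for an irreducible pair of compactly supported marginals, every accumulation point of the generalized martingale Sinkhorn algorithm generates a $q_x$-Bass martingale. We give a short, self-contained proof, including the well-posedness and compactness of the iteration. It rests on two elementary lemmas. The first derives compactness directly from the definition of irreducibility. The second passes to the limit one starting point at a time. The proof needs no continuity of $x\mapsto q_x$, and it also shows that the whole sequence of couplings converges.

## 1. The theorem

Let $\mu,\nu$ be compactly supported probability measures on $\mathbb R^d$. Put $S=\operatorname{supp}\mu$, and let $I$ be the interior of the convex hull of $\operatorname{supp}\nu$. We assume throughout:

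- **(H1)** $S\subset I$.
- **(H2)** $(q_x)_{x\in S}$ is a Borel kernel of absolutely continuous probability measures on $\mathbb R^d$, and $m:=\sup_{x\in S}\int|z|\,q_x(dz)<\infty$.

Marini [M, Assumption 4.1] assumes (H1), absolute continuity, $\mathcal W_1$-continuity of $x\mapsto q_x$, and $\operatorname{mean}(q_x)=x$. Since $S$ is compact, these imply (H2).

A *martingale coupling* is a coupling $\pi(dx,dy)=\mu(dx)\pi_x(dy)$ of $\mu$ and $\nu$ with $\operatorname{mean}(\pi_x)=x$ for $\mu$-a.e. $x$. The pair $(\mu,\nu)$ is *irreducible* if, for all Borel sets $A,B$ with $\mu(A)>0$ and $\nu(B)>0$, some martingale coupling satisfies $\pi(A\times B)>0$.

Fix random variables $(X,Z)$ with law $\mu(dx)q_x(dz)$. A convex Lipschitz function $v$ *generates a $q_x$-Bass martingale* from $\mu$ to $\nu$ if, for some Borel map $a$,
$$
Y=\nabla v(a(X)+Z)\qquad\text{satisfies}\qquad Y\sim\nu,\quad \mathbb E[Y\mid X]=X .
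$$
This is [M, Definition 2.1]. Its two side conditions, that $v(a(x)+\cdot)$ be $q_x$-integrable and $q_x$-a.e. differentiable, hold automatically by (H2).

**The algorithm.** Fix any $L\ge\max_{y\in\operatorname{supp}\nu}|y|$, and let $\mathcal C$ be the set of convex $L$-Lipschitz functions on $\mathbb R^d$. For $v\in\mathcal C$, write $v^*$ for its convex conjugate and set
$$
g_v(x,b)=\int v(b+z)\,q_x(dz)-b\cdot x\qquad(x\in S,\ b\in\mathbb R^d).
$$
Start from $v_0\in\mathcal C$ with $v_0^*\in L^1(\nu)$. For $k\ge1$:

1. Choose a Borel map $a_k$ such that $a_k(x)$ minimizes $g_{v_{k-1}}(x,\cdot)$ for each $x\in S$. Put $W_k=a_k(X)+Z$.
2. Choose $v_k\in\mathcal C$ such that $Y_k:=\nabla v_k(W_k)$ has law $\nu$.

With $\psi_k=v_k^*$, this is [M, Algorithm 1]. As in [M, proof of Proposition 4.2], the Brenier potentials $v_k$ are taken with a common Lipschitz constant. Section 5 shows that some such convention is necessary. Since $L$ can be arbitrarily large, every Lipschitz initial potential of [M] is allowed.

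**Normalization.** If $(\mu,\nu)$ is irreducible, then $\bar x:=\operatorname{mean}(\nu)=\operatorname{mean}(\mu)$ lies in $I$. Following [M], choose any $p_k\in\partial\psi_k(\bar x)$ and put
$$
\hat\psi_k(y)=\psi_k(y)-\psi_k(\bar x)-p_k\cdot(y-\bar x),\qquad \hat a_{k+1}=a_{k+1}-p_k .
$$
The conjugate of $\hat\psi_k$ is $\hat v_k=v_k(\cdot+p_k)-v_k(p_k)$. An *accumulation point* is a locally uniform limit of a subsequence of $(\hat v_k)$.

**Theorem.** *Assume (H1) and (H2).*

**(a)** *Every step of the algorithm can be carried out, whatever the earlier choices. Each $\psi_k$ belongs to $L^1(\nu)$ and is finite on $I$.*

*Assume in addition that $(\mu,\nu)$ is irreducible.*

**(b)** *The maps $\hat a_{k+1}$ are uniformly bounded on $S$. Every subsequence of $(\hat v_k)$ has an accumulation point $v\in\mathcal C$. If $\hat v_k\to v$ locally uniformly along a subsequence, then $v^*$ is finite on $I$, and $\hat\psi_k\to v^*$ locally uniformly on $I$ along that subsequence.*

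**(c)** *Every accumulation point generates a $q_x$-Bass martingale $(X,Y)$ from $\mu$ to $\nu$. In particular, such a martingale exists.*

**(d)** *The variable $Y$ is almost surely the same for all accumulation points, and $\mathbb E|Y_k-Y|\to0$ along the whole sequence.*

## 2. Previous work and what is new

For a Gaussian reference measure, Backhoff-Veraguas, Beiglböck, Schachermayer and Tschiderer [BBST] proved that Bass martingales exist between irreducible marginals. The iteration originates in dimension one with Conze and Henry-Labordère [CH], and its convergence there was studied in [AMP]. Hasenbichler, Joseph, Loeper, Obłój and Pammer [HJLOP] treated the Gaussian iteration in all dimensions, without compactness assumptions.

Tschiderer [T] introduced a general reference measure $q$ not depending on $x$. Acciaio and Marini [AM] proved existence and convergence for it in dimension one. A related state-dependent construction with one-dimensional marginals is due to Beiglböck, Hasenbichler and Pammer; see [M, §1].

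The general state-dependent result is Marini's. Under his assumptions, part (c) is his main theorem [M, Theorem 4.3], and parts (a) and (b) are [M, Proposition 4.2]. His is the only proof I know at this generality.

That proof imports its compactness estimate from [HJLOP, Lemma 3.9]. It then faces a difficulty absent from the Gaussian case: the minimizer of $g_v(x,\cdot)$ need not be unique, so the shifts need not converge. It proceeds in four stages.

1. It passes to a randomized shift (a Young measure) and shows that this is concentrated on minimizers.
2. It identifies the terminal law using Kantorovich duality, Wasserstein stability and epi-convergence.
3. It uses the resulting randomized martingale to prove that the limit potential solves the dual problem.
4. It restarts the algorithm from that potential and removes the randomization through the equality case of the descent theorem.

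The proof below makes two changes.

**One pointwise lemma replaces the four stages.** Marini follows the pair $(v_k,a_{k+1})$, which satisfies the martingale condition exactly. We follow $(v_k,a_k)$, which satisfies $Y_k\sim\nu$ exactly. The descent inequality shows that $a_k(x)$ nearly minimizes $g_{v_k}(x,\cdot)$. Lemma 2 shows that the gradients then converge even if the shifts do not, because all minimizers $a$ of $g_v(x,\cdot)$ give the same map $z\mapsto\nabla v(a+z)$. So $Y_k\to Y$, and $Y\sim\nu$ is immediate.

**Compactness is proved directly.** Lemma 1 is a quantitative form, in our setting, of the imported estimate. It uses the definition of irreducibility finitely many times and involves no limiting argument.

The removal of the continuity assumption and the full-sequence convergence in (d) are by-products.

Several ideas are borrowed. The descent inequality is from [HJLOP, Lemma 3.5] and [M, Theorem 3.5]; we reprove it and keep a different remainder term. Mixing martingale couplings to enlarge their supports is an idea used by De March and Touzi [DT]. An estimate related to Lemma 1 is obtained by a compactness argument in [V, §11]. The Fenchel–Young computation for (d) is the one behind [M, Theorem 2.3].

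### Standard tools

We cite two theorems.

- **Brenier–McCann [Mc].** If $\rho,\nu$ are probability measures on $\mathbb R^d$ and $\rho$ is absolutely continuous, there is a convex $u:\mathbb R^d\to(-\infty,\infty]$, differentiable $\rho$-a.e., with $(\nabla u)_\#\rho=\nu$.
- **Measurable minimizers [AB, Theorem 18.19].** If $g(x,b)$ is Borel in $x$ and continuous in $b$, then a minimizer of $g(x,\cdot)$ over a fixed closed ball can be chosen as a Borel function of $x$.

We also use the Arzelà–Ascoli theorem and basic convex analysis [R]. In the interior of its domain, a convex function is continuous, has subgradients, and is differentiable almost everywhere. Where it is differentiable, the gradient is its only subgradient. For $v\in\mathcal C$, the Fenchel–Young inequality $v(w)+v^*(y)\ge w\cdot y$ is an equality exactly when $y\in\partial v(w)$, or equivalently when $w\in\partial v^*(y)$.

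## 3. Preliminaries and two lemmas

Let $v\in\mathcal C$ and $x\in S$. Since $v$ is Lipschitz and $q_x$ is absolutely continuous, the convex function $g_v(x,\cdot)$ can be differentiated under the integral. Hence
$$
b\text{ minimizes }g_v(x,\cdot)\iff\int\nabla v(b+z)\,q_x(dz)=x. \tag{1}
$$

Suppose that $v^*$ is finite, hence continuous, on $I$. This holds whenever $v^*\in L^1(\nu)$: the closure of the convex set $\{v^*<\infty\}$ then contains $\operatorname{supp}\nu$, and a convex set has the same interior as its closure. For every $y\in I$,
$$
g_v(x,b)\ \ge\ v(b)-b\cdot x-Lm\ \ge\ b\cdot(y-x)-v^*(y)-Lm. \tag{2}
$$
Taking $y=x$ shows that $g_v(x,\cdot)$ is bounded below. Define the *excess*
$$
e_v(x,b)=g_v(x,b)-\inf g_v(x,\cdot)\ \ge 0 .
$$
Fix $\delta>0$ such that $S_\delta=\{y:\operatorname{dist}(y,S)\le\delta\}$ lies in $I$. In (2), take $y\in S_\delta$ with $b\cdot(y-x)=\delta|b|$. Since $\inf g_v(x,\cdot)\le g_v(x,0)\le v(0)+Lm$, we get
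$$
\delta|b|\le e_v(x,b)+M(v),\qquad M(v):=v(0)+\max_{S_\delta}v^*+2Lm. \tag{3}
$$
So $g_v(x,\cdot)$ attains its minimum, and every minimizer has norm at most $M(v)/\delta$. In particular, a bounded Borel choice of minimizers exists.

For convex $\psi\in L^1(\nu)$, write $\Delta(\psi)=\int\psi\,d\nu-\int\psi\,d\mu$. If a martingale coupling exists, then $\Delta(\psi)\ge0$ by Jensen's inequality.

**Lemma 1 (irreducibility controls slopes).** *Let $(\mu,\nu)$ be irreducible and let $D\subset I$ be compact. There is a constant $C_D$ such that*
$$
|p-p'|\le C_D\,\Delta(\psi)
$$
*for every convex $\psi:\mathbb R^d\to(-\infty,\infty]$ in $L^1(\nu)$ and any two subgradients $p,p'$ of $\psi$ at points of $D$.*

*Proof.* Choose $\eta>0$ such that the closed $3\eta$-neighbourhood of $D$ lies in $I$. Cover $\operatorname{supp}\nu$ by open balls $B_1,\dots,B_N$ of radius $\eta$ with centres in $\operatorname{supp}\nu$. Each has positive $\nu$-measure. For every $s\in D$ and unit vector $\theta$,
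$$
\theta\cdot(y-s)\ge\eta\quad\text{for all $y$ in some ball }B_j. \tag{4}
$$
Indeed, $s+3\eta\theta$ lies in the convex hull of $\operatorname{supp}\nu$, so some $y_0\in\operatorname{supp}\nu$ has $\theta\cdot(y_0-s)\ge3\eta$. Any $B_j$ containing $y_0$ will do.

Put $A_0=S$. For $j=1,\dots,N$, irreducibility gives a martingale coupling $\pi^j$ with $\pi^j(A_{j-1}\times B_j)>0$, and then
$$
A_j:=\{x\in A_{j-1}:\pi^j_x(B_j)>0\}
$$
has positive $\mu$-measure. The kernel $\pi_x=\frac1N\sum_j\pi_x^j$ defines a martingale coupling. The function $c(x)=\min_j\pi_x(B_j)$ is positive on $A_N$, so $\int c\,d\mu>0$. None of this depends on $\psi$.

Now let $p\in\partial\psi(s)$ with $s\in D$. Take any $x\in S$ with $\operatorname{mean}(\pi_x)=x$, and any $\xi\in\partial\psi(x)$. The function
$$
f(y)=\psi(y)-\psi(x)-\xi\cdot(y-x)
$$
is nonnegative and has the subgradient $p-\xi$ at $s$. Hence $f(y)\ge(p-\xi)\cdot(y-s)$ for all $y$. By (4), $f\ge\eta|p-\xi|$ on one of the balls, so
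$$
\eta\,c(x)\,|p-\xi|\le\int f\,d\pi_x=\int\psi\,d\pi_x-\psi(x).
$$
The same bound holds for $p'$. The triangle inequality eliminates $\xi$:
$$
\eta\,c(x)\,|p-p'|\le2\Big(\int\psi\,d\pi_x-\psi(x)\Big).
$$
Integrating against $\mu$ gives the claim with $C_D=2/(\eta\int c\,d\mu)$. ∎

**Lemma 2 (gradients converge even if shifts do not).** *Fix $x\in S$. Let $v_n,v\in\mathcal C$ with $v_n\to v$ locally uniformly, and let $(b_n)$ be a bounded sequence with $e_{v_n}(x,b_n)\to0$. Then, for every minimizer $a$ of $g_v(x,\cdot)$,*
$$
\int|\nabla v_n(b_n+z)-\nabla v(a+z)|\,q_x(dz)\to0 .
$$

*Proof.* It suffices to show that every subsequence has a further subsequence with this property. So we may assume $b_n\to b$. We have
$$
g_{v_n}(x,b_n)\le g_{v_n}(x,a)+e_{v_n}(x,b_n).
$$
Since $|v_n(w)|\le \sup_j|v_j(0)|+L|w|$, dominated convergence gives $g_v(x,b)\le g_v(x,a)$. By (1),
$$
\int\big[v(b+z)-v(a+z)-\nabla v(a+z)\cdot(b-a)\big]\,q_x(dz)=g_v(x,b)-g_v(x,a)\le0 .
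$$
The integrand is nonnegative by convexity, so it vanishes $q_x$-a.e. That is, the tangent plane of $v$ at $a+z$ also supports $v$ at $b+z$. Hence
$$
\nabla v(b+z)=\nabla v(a+z)\qquad\text{for $q_x$-a.e. }z .
$$

For $q_x$-a.e. $z$, the gradients $\nabla v(b+z)$ and $\nabla v_n(b_n+z)$, $n\ge1$, all exist. The latter are bounded by $L$. Passing to the limit in the subgradient inequality shows that each of their cluster points is a subgradient of $v$ at $b+z$. They therefore converge to $\nabla v(b+z)=\nabla v(a+z)$. Bounded convergence finishes the proof. ∎

## 4. Proof of the theorem

### Step 1. Well-posedness: part (a)

Suppose $v_{k-1}\in\mathcal C$ and $\psi_{k-1}\in L^1(\nu)$. By (3), a Borel map $a_k$ exists, and every choice is bounded. So $W_k$ is integrable, and its law is absolutely continuous. The Brenier–McCann theorem gives a convex $u$ with $\nabla u(W_k)\sim\nu$.

Let $\tilde u$ be the supremum of the affine minorants of $u$ whose slope has norm at most $L$. Almost surely, the tangent plane of $u$ at $W_k$ is such a minorant, so $\tilde u$ lies between this plane and $u$. Hence $\tilde u\in\mathcal C$ and $\nabla\tilde u(W_k)=\nabla u(W_k)$ a.s. Thus $\tilde u$ is an admissible choice of $v_k$.

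For every admissible choice, $\psi_k(Y_k)=W_k\cdot Y_k-v_k(W_k)$ is integrable. So $\psi_k$ is in $L^1(\nu)$ and is finite on $I$. Part (a) follows by induction.

From now on, $(\mu,\nu)$ is irreducible.

### Step 2. Descent

Define
$$
\mathcal E_k=\int\psi_k\,d\nu+\int\min_b g_{v_k}(x,b)\,\mu(dx),\qquad \varepsilon_k(x)=e_{v_k}(x,a_k(x))\ge0 .
$$
Each $\mathcal E_k$ is finite, and (2) with $y=x$ gives $\mathcal E_k\ge\Delta(\psi_k)-Lm\ge-Lm$. Apply Fenchel–Young at $(W_k,Y_k)$, as an equality for $v_k$ and as an inequality for $v_{k-1}$:
$$
\begin{aligned}
\mathcal E_k+\int\varepsilon_k\,d\mu
&=\mathbb E\big[\psi_k(Y_k)+v_k(W_k)-a_k(X)\cdot X\big]\\
&\le\mathbb E\big[\psi_{k-1}(Y_k)+v_{k-1}(W_k)-a_k(X)\cdot X\big]=\mathcal E_{k-1}.
\end{aligned}
$$
Summing over $k$ shows that $\sup_k\Delta(\psi_k)$ and $\int\sum_{k\ge1}\varepsilon_k\,d\mu$ are both at most $\mathcal E_0+Lm$. Therefore
$$
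\sup_k\Delta(\psi_k)<\infty,\qquad\text{and}\qquad \varepsilon_k(x)\to0\ \text{ for $\mu$-a.e. }x. \tag{5}
$$

### Step 3. Compactness: part (b)

The functions $\hat v_k$ are $L$-Lipschitz and vanish at $0$. By Arzelà–Ascoli, every subsequence has an accumulation point $v\in\mathcal C$.

Let $D\subset I$ be compact and contain $\bar x$. By (5) and Lemma 1 with $p'=p_k$, the subgradients of all the $\hat\psi_k$ on $D$ have norm at most some $R$. Hence
$$
\hat\psi_k(y)=\max_{|b|\le r}\big(b\cdot y-\hat v_k(b)\big)\qquad(y\in D,\ r\ge R).
$$
In particular, the $\hat\psi_k$ are uniformly bounded on $D$. If $\hat v_k\to v$ locally uniformly along a subsequence, then along it $\hat\psi_k(y)\to\max_{|b|\le r}(b\cdot y-v(b))$ uniformly on $D$. This limit is finite and is the same for every $r\ge R$, so it equals $v^*(y)$.

Taking $D\supset S_\delta$ gives $M:=\sup_kM(\hat v_k)<\infty$. Normalization only translates the excess:
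$$
e_{\hat v_k}(x,b-p_k)=e_{v_k}(x,b).
$$
So (3), applied to $\hat v_k$, becomes
$$
\delta|b-p_k|\le e_{v_k}(x,b)+M\qquad(x\in S,\ b\in\mathbb R^d). \tag{6}
$$
For $b=a_{k+1}(x)$ the excess is zero, and thus $|\hat a_{k+1}(x)|\le M/\delta$. This proves (b).

### Step 4. The limit: part (c)

Let $\hat v_k\to v$ locally uniformly along a subsequence. Since $v^*$ is finite on $I$, there is a bounded Borel map $a$ such that $a(x)$ minimizes $g_v(x,\cdot)$. Put
$$
W=a(X)+Z,\qquad Y=\nabla v(W).
$$
By (1), $\mathbb E[Y\mid X]=X$.

Set $b_k=a_k-p_k$. Then
$$
Y_k=\nabla\hat v_k(b_k(X)+Z),\qquad e_{\hat v_k}(x,b_k(x))=\varepsilon_k(x).
$$
For $\mu$-a.e. $x$, this excess tends to $0$ by (5), and so $(b_k(x))_k$ is bounded by (6). Lemma 2 gives $\mathbb E[\,|Y_k-Y|\mid X]\to0$ a.s. along the subsequence. Since $|Y_k-Y|\le2L$,
$$
\mathbb E|Y_k-Y|\to0\quad\text{along the subsequence.} \tag{7}
$$
Every $Y_k$ has law $\nu$, so $Y$ has law $\nu$. Thus $v$ generates a $q_x$-Bass martingale from $\mu$ to $\nu$. This proves (c), and with it Marini's theorem.

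### Step 5. The whole sequence: part (d)

Keep the notation of Step 4. The variable $v^*(Y)=W\cdot Y-v(W)$ is integrable. Let $Y'$ be any random variable with $Y'\sim\nu$ and $\mathbb E[Y'\mid X]=X$. Then $\mathbb E[a(X)\cdot(Y-Y')]=0$ and $\mathbb E\,v^*(Y')=\mathbb E\,v^*(Y)$. Hence
$$
\mathbb E[Z\cdot(Y-Y')]=\mathbb E[W\cdot(Y-Y')]=\mathbb E\big[v(W)+v^*(Y')-W\cdot Y'\big]\ge0 .
$$
Equality forces $Y'\in\partial v(W)=\{Y\}$ almost surely.

So $Y$ is the unique maximizer of $\mathbb E[Z\cdot Y']$ among all such $Y'$. This description does not involve the accumulation point. By (b) and (7), every subsequence of $(Y_k)$ has a further subsequence converging in $L^1$ to this same $Y$. Hence the whole sequence converges. ∎

## 5. A remark on the choice of Brenier potentials

The condition $\nabla v_k(W_k)\sim\nu$ does not determine $v_k$ away from the support of $W_k$. The following example shows that part (c) fails if arbitrary lower semicontinuous convex extensions are allowed. This explains the Lipschitz convention used both here and in [M].

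Let $d=1$ and $\mu=\frac12(\delta_{-1/4}+\delta_{1/4})$. Let $\nu$ be uniform on $[-1,1]$, and let $q_x$ be uniform on $[x-1,x+1]$. The martingale coupling $\pi_x(dy)=(1+3xy)\,\nu(dy)$ shows that $(\mu,\nu)$ is irreducible. For $v_0=|\cdot|$, condition (1) gives $a_1=0$.

Let $F$ be the distribution function of $Z$. Take $v_1$ to be a primitive of $2F-1$ on $[-\frac54,\frac54]$, and $+\infty$ elsewhere. Then $v_1'(Z)\sim\nu$. The function $g_{v_1}(\frac14,b)$ is finite only for $b\in[-\frac12,0]$, and for these $b$,
$$
\int v_1'(b+z)\,q_{1/4}(dz)\le\int(2F-1)\,dq_{1/4}=\tfrac7{32}<\tfrac14 .
$$
So its minimizer is $b=0$, and by symmetry $a_2=0$. The iteration can therefore stay at $v_1$ forever. The same inequality shows that no admissible shift makes $v_1$ generate a martingale.

## References

[AB] C. D. Aliprantis and K. C. Border, *Infinite Dimensional Analysis*, 3rd ed., Springer, 2006.

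[AM] B. Acciaio and A. Marini, *Fixed points for the $q$-Bass martingale: existence, stability, and convergence*, arXiv:2609.07351.

[AMP] B. Acciaio, A. Marini and G. Pammer, *Calibration of the Bass local volatility model*, SIAM J. Financial Math. 16 (2025).

[BBST] J. Backhoff-Veraguas, M. Beiglböck, W. Schachermayer and B. Tschiderer, *Existence of Bass martingales and the martingale Benamou–Brenier problem in $\mathbb R^d$*, arXiv:2306.11019.

[CH] A. Conze and P. Henry-Labordère, *Bass construction with multi-marginals: lightspeed computation in a new local volatility model*, preprint, 2021.

[DT] H. De March and N. Touzi, *Irreducible convex paving for decomposition of multidimensional martingale transport plans*, Ann. Probab. 47 (2019).

[HJLOP] M. Hasenbichler, B. Joseph, G. Loeper, J. Obłój and G. Pammer, *The martingale Sinkhorn algorithm*, arXiv:2310.13797. Lemma numbers are those cited in [M].

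[M] A. Marini, *$q_x$-Bass martingales: optimality, existence and convergence*, arXiv:2610.20920.

[Mc] R. J. McCann, *Existence and uniqueness of monotone measure-preserving maps*, Duke Math. J. 80 (1995), 309–323.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[T] B. Tschiderer, *$q$-Bass martingales*, arXiv:2402.05669.

[V] *Vector balancing in convex order*, arXiv:2609.38228.
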